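\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\thm}[2]{\par\bigskip\noindent{\bf #1.\ #2:}\ }
\newcommand{\pf}[1]{\par\medskip{\bf #1.}\ }
\newcommand{\eop}{\hfill Q.E.D.\par\medskip}
\newcommand{\N}{{\bf N}}
\newcommand{\R}{{\bf R}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\begin{center}
{\large\bf THE STRUCTURE OF HEREDITARILY WEAKLY\\[4pt]
COMPACTLY GENERATED BANACH SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
{\bf ABSTRACT:} {\em We describe the Banach spaces all of whose subspaces are W.C.G. Under CH they are exactly the spaces with a shrinking decomposition into separable subspaces. If $\bb=\cc$, they are exactly the spaces with a shrinking decomposition into W.C.G. subspaces of density less than $\bb$. For $C(K)$ spaces the latter description holds in Z.F.C. and solves a problem of Fabian: $C(K)$ is hereditarily W.C.G. if and only if $K$ is Eberlein and every nonempty closed subset of $K$ has a nonempty relatively open subset of weight less than $\bb$. For general spaces the description is independent of Z.F.C.}
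\end{quote}

\bigskip
{\bf INTRODUCTION}
This paper is concerned with the question of which weakly compactly generated (W.C.G.) Banach spaces are hereditarily W.C.G. Rosenthal [R2] found the first that is not, a space $L^1(\mu)$. Argyros [A] gave a different method of producing such examples, and obtained a non-W.C.G. subspace of a W.C.G. space which does not contain $\ell^1(\N)$. Argyros and Mercourakis [A-M2] later arranged that the ambient space has a W.C.G. bidual.

There are two general positive results. By Fabian [F], a W.C.G. Asplund space is hereditarily W.C.G., and by Valdivia [V] it is enough to assume that the Asplund space is weakly Lindel\"of determined (W.L.D.). By Mercourakis and Avil\'es (see [Av]), a W.C.G. space of density less than the bounding number $\bb$ is hereditarily W.C.G. Neither condition is necessary. As far as we know, no characterization has been found, under any set-theoretic hypothesis, even for $C(K)$ spaces. That case is a question of Fabian, recorded as Problem 11 in [A-K]. We show that the answer is a combination of the two positive results.

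In the first section we define spaces that are {\bf Asplund modulo $\kappa$}, by disregarding fewer than $\kappa$ functionals in the fragmentation of the dual. For regular $\kappa$, a W.L.D. space has this property exactly when it has a {\bf shrinking decomposition} into subspaces of density less than $\kappa$. It follows that a space with a shrinking decomposition into W.C.G. subspaces of density less than $\bb$ is hereditarily W.C.G.

The second section contains the converse. We construct a non-W.C.G. subspace inside an arbitrary W.L.D. space that is not Asplund modulo $\cc=2^\omega$. Hence {\em if $\bb=\cc$, in particular under Martin's Axiom, a Banach space is hereditarily W.C.G. if and only if it has a shrinking decomposition into W.C.G. subspaces of density less than $\bb$} (Theorem 2.4). In Z.F.C. we get that every hereditarily W.C.G. space has a shrinking decomposition into subspaces of density at most $\cc$, and that a W.L.D. space is W.C.G. as soon as its subspaces of density at most $\cc$ are.

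In the third section we answer Fabian's question in Z.F.C.: {\em $C(K)$ is hereditarily W.C.G. if and only if $K$ is Eberlein and every nonempty closed subset of $K$ has a nonempty relatively open subset of weight less than $\bb$} (Theorem 3.1). The main step is a combinatorial lemma about $\bb$.

The fourth section shows that for general spaces some hypothesis beyond Z.F.C. is needed. It is consistent that $\bb=\omega_1$ and that the James space over the tree $\omega_1^{<\omega}$ is hereditarily W.C.G., although it has no shrinking decomposition into separable subspaces (Theorem 4.1).

\medskip
Banach spaces are real and subspaces are closed. We write $\Sigma(\Gamma)$ for the countably supported elements of $\R^\Gamma$, with the pointwise topology. The cardinal $\bb$ is the least size of a subset of $\N^\N$ that is unbounded under eventual domination $\le^*$. It is regular and uncountable, and there is an unbounded $\le^*$-increasing sequence of length $\bb$. We use the following known facts.

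(F1) A W.C.G. space $X$ contains a linearly dense family $(z_\delta)_{\delta\in\Delta}$ with $(f(z_\delta))_\delta\in c_0(\Delta)$ for all $f\in X^*$. A compact space $K$ is Eberlein if and only if $C(K)$ is W.C.G., and then $K$ embeds in some $c_0(\Gamma)$ with the pointwise topology [A-L].

(F2) A space $X$ is W.L.D. if and only if it has a linearly dense family $(x_\gamma)_{\gamma\in\Gamma}$ in $B_X$ such that $\supp f=\{\gamma:f(x_\gamma)\ne0\}$ is countable for all $f\in X^*$. W.C.G. spaces are W.L.D., and so are subspaces of W.L.D. spaces ([A-M1], [H-M-V-Z, Chapter 5]).

(F3) A weakly ${\cal K}$-analytic space of density less than $\bb$ is W.C.G. In particular this holds for subspaces of W.C.G. spaces [Av, Corollary 7 and Theorem 8].

\section{Shrinking decompositions}

In this section we prove the decomposition theorem and derive from it a sufficient condition for heredity.

\thm{1.1}{Definition}
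A family $(X_d)_{d\in D}$ of subspaces of $X$ is a {\bf shrinking decomposition} if its union is linearly dense in $X$ and the union of the spaces
\[ X_d^{\#}=\{f\in X^*: f \text{ vanishes on } X_{d'} \text{ for all } d'\ne d\}\]
is linearly dense in $X^*$ for the norm topology.

\medskip
For one-dimensional $X_d$ this is a shrinking Markushevich basis. For finite $e\subset D$ let $X^e$ be the closed span of the $X_d$, $d\notin e$. The definition gives:
\begin{equation}
\text{for all $f\in X^*$ and $\eps>0$ there is a finite $e$ with $\|f|_{X^e}\|<\eps$.}
\end{equation}

\thm{1.2}{Definition}
Let $\kappa$ be an uncountable cardinal. For $S\subset X^*$ put $S_\perp=\bigcap_{g\in S}\ker g$. A set $U\subset X^*$ is {\bf $(\kappa,\eps)$-small} if there is $S\subset X^*$ with $|S|<\kappa$ such that $\|f|_{S_\perp}\|\le\eps$ for all $f\in U$. The space $X$ is {\bf Asplund modulo $\kappa$} if, for every $\eps>0$, every nonempty bounded subset of $X^*$ has a nonempty relatively $w^*$-open $(\kappa,\eps)$-small subset.

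\medskip
Asplund spaces have this property (with $S$ a singleton), and so do spaces of density less than $\kappa$ (with $S_\perp=\{0\}$). By scaling and taking closures, $X$ fails it if and only if there are a nonempty $w^*$-compact $A\subset B_{X^*}$ and $\eps>0$ such that
\begin{equation}
\begin{gathered}
\text{for every nonempty relatively open $U\subset A$ and every $S\subset X^*$}\\
\text{with $|S|<\kappa$ there is $f\in U$ with $\|f|_{S_\perp}\|>\eps$.}
\end{gathered}
\end{equation}
Note that if $X/Z$ has density less than $\kappa$, then $Z=S_\perp$ for some $S$ with $|S|<\kappa$.

\thm{1.3}{Lemma}
{\em (i) If $X$ is Asplund modulo $\kappa$, so is every subspace $Y$ of $X$.

(ii) A space with a shrinking decomposition into subspaces of density less than $\kappa$ is Asplund modulo $\kappa$.

(iii) A space with a shrinking decomposition into W.C.G. subspaces is W.C.G.}

\pf{Proof}
(i) Let $A\subset Y^*$ be nonempty and $w^*$-compact, and let $\pi:X^*\to Y^*$ be the restriction map. Take a minimal $w^*$-compact $A'$ with $\pi(A')=A$, and a nonempty relatively open $(\kappa,\eps)$-small $U\subset A'$. The set $A\setminus\pi(A'\setminus U)$ is relatively open, and it is nonempty by minimality. It is contained in $\pi(U)$, so it is $(\kappa,\eps)$-small.

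(ii) Suppose that (2) holds. For finite $e$ the space $X/X^e$ has density less than $\kappa$. Starting from $U_1=A$, we can therefore choose recursively pairwise disjoint finite sets $e_k\subset D$ and vectors $x_k\in B_X\cap\sum_{d\in e_k}X_d$ such that
\[U_{k+1}=\{f\in U_k:f(x_k)>\eps\}\ne\emptyset.\]
By (1), $(x_k)$ is weakly null. But a point $f$ of $\bigcap_k\overline{U_k}$ has $f(x_k)\ge\eps$ for all $k$.

(iii) Let $W_d\subset B_{X_d}$ be weakly compact and generate $X_d$. By (1), a sequence taken from distinct sets $W_d$ is weakly null. So $\{0\}\cup\bigcup_dW_d$ is weakly compact, by the Eberlein--\v Smulian theorem, and it generates $X$.\eop

\thm{1.4}{Theorem}
{\em Let $\kappa$ be regular and uncountable. A W.L.D. space is Asplund modulo $\kappa$ if and only if it has a shrinking decomposition into subspaces of density less than $\kappa$.}

\medskip
The proof is an induction on the density, as for Asplund spaces in [F] and [V]. The limit stages are handled by the second of the next two lemmas. The first is a standard fact about Corson compacta.

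By a {\bf set mapping} on $\Gamma$ we mean a map $\Phi$ from the nonempty finite subsets of $\Gamma$ to the subsets of $\Gamma$. A set $I\subset\Gamma$ is {\bf $\Phi$-closed} if $\Phi(a)\subset I$ for all nonempty finite $a\subset I$.

\thm{1.5}{Lemma}
{\em For every compact $K\subset\Sigma(\Gamma)$ there is a set mapping $\Psi$ with countable values such that $f\chi_I\in K$ whenever $f\in K$ and $I$ is nonempty and $\Psi$-closed.}

\pf{Proof}
Choose a countable $Q_a\subset K$ whose projection to $\R^a$ is dense in that of $K$, and let $\Psi(a)$ be the union of the supports of its members. For $a\subset I$, the members of $Q_a$ vanish off $I$ and approximate $f$ on $a$. So $f\chi_I$ is in the closure of $K$.\eop

\thm{1.6}{Lemma}
{\em Let $K\subset\R^\Gamma$ be compact, and let $\cP$ be a family of subsets of $K$ such that every nonempty closed subset of $K$ has a nonempty relatively open subset in $\cP$. Then there are countable families $\cP(a)\subset\cP$, indexed by the nonempty finite $a\subset\Gamma$, with the following property. For every $f\in K$ and every nonempty $I\subset\Gamma$ there are $a\subset I$, $P\in\cP(a)$ and $g\in P$ with $g|_I=f|_I$.}

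\pf{Proof}
Define decreasing closed sets $K_\xi$, starting with $K_0=K$ and taking intersections at limits, so that $P_\xi=K_\xi\setminus K_{\xi+1}$ is a nonempty member of $\cP$. Stop when the empty set is reached. By compactness, for nonempty closed $F\subset K$ there is a largest $\xi=\rho(F)$ such that $F$ meets $K_\xi$.

Call $F$ an $a$-cell if it is nonempty and has the form $\{g\in K:g(\gamma)\in J_\gamma\text{ for }\gamma\in a\}$, where the $J_\gamma$ are closed, possibly degenerate, intervals with rational endpoints. Put $\cP(a)=\{P_{\rho(F)}:F\text{ is an $a$-cell}\}$.

Given $f$ and $I$, consider all $a$-cells containing $f$, with $a\subset I$. This family is closed under finite intersections, and its intersection is $L=\{g\in K:g|_I=f|_I\}$. Take a member $F$ with $\xi=\rho(F)$ least. Every member meets $K_\xi$, hence so does $L$. Since $L\subset F$ misses $K_{\xi+1}$, it meets $P_\xi$.\eop

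\pf{Proof of Theorem 1.4}
One implication is Lemma 1.3(ii). For the other, take $(x_\gamma)_{\gamma\in\Gamma}$ as in (F2) and identify $f\in X^*$ with $(f(x_\gamma))_\gamma\in\Sigma(\Gamma)$. On bounded sets the $w^*$ topology is the pointwise one. For $I\subset\Gamma$ put
\[X_I=\overline{\rm span}\{x_\gamma:\gamma\in I\},\qquad N_I=\{f\in X^*:\supp f\subset I\}.\]
Let $\Psi$ be given by Lemma 1.5 for $K=B_{X^*}$. For $\Psi$-closed $I$, the formula $R_If=f\chi_I$ defines a projection of $X^*$ onto $N_I$ of norm at most one.

For $m\in\N$ let $\cP_m$ be the family of $(\kappa,1/m)$-small subsets of $K$. Lemma 1.6 applies to it. For $P\in\cP_m$ take a witness $S$ and let $\Delta(P,m)$ be the union of the supports of its members. Then $|\Delta(P,m)|<\kappa$, and $x_\gamma\in S_\perp$ for $\gamma\notin\Delta(P,m)$. By the Hahn--Banach theorem, every $g\in P$ is within $1/m$ of an element of $N_{\Delta(P,m)}$. Define
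\[\Phi(a)=\Psi(a)\cup\bigcup\{\Delta(P,m):m\in\N,\ P\in\cP_m(a)\}.\]
The values of $\Phi$ have size less than $\kappa$.

{\em Claim 1.} If $I$ is nonempty and $\Phi$-closed, then $\bigcup_{a\subset I}N_{\Phi(a)}$ is norm dense in $N_I$.

Let $f\in N_I\cap K$ and $m\in\N$. Lemma 1.6 gives $a\subset I$, $P\in\cP_m(a)$ and $g\in P$ with $R_Ig=f$. Take $h\in N_{\Phi(a)}$ with $\|g-h\|\le1/m$. As $R_Ih=h$, we get $\|f-h\|\le1/m$.

{\em Claim 2.} Every $\Phi$-closed set $I$ has a partition $\cB$ into sets of size less than $\kappa$ such that $\bigcup_{B\in\cB}N_B$ is linearly dense in $N_I$.

We use induction on $\mu=|I|$. The case $\mu<\kappa$ is trivial. Otherwise write $I=\{\gamma_\beta:\beta<\mu\}$ and, for $\alpha\le\mu$, let $I_\alpha$ be the least $\Phi$-closed set containing $\{\gamma_\beta:\beta<\alpha\}$. This is a continuous increasing chain from $\emptyset$ to $I$. Since $\kappa$ is regular and uncountable, $|I_\alpha|<\mu$ for $\alpha<\mu$. Let $\cB_\alpha$ be a partition of $I_{\alpha+1}$ given by the inductive hypothesis, and let $\cB$ consist of the nonempty sets $B\setminus I_\alpha$ with $\alpha<\mu$ and $B\in\cB_\alpha$. Let $V$ be the closed span of $\bigcup_{B\in\cB}N_B$.

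We check by induction on $\alpha\le\mu$ that $N_{I_\alpha}\subset V$. If this holds for $\alpha$ and $f\in N_B$ with $B\in\cB_\alpha$, then
\[f=R_{I_\alpha}f+(f-R_{I_\alpha}f)\in N_{I_\alpha}+N_{B\setminus I_\alpha}\subset V.\]
So it holds for $\alpha+1$. If $\alpha$ is a limit, each finite $a\subset I_\alpha$ lies in some $I_\beta$ with $\beta<\alpha$. Then $N_{\Phi(a)}\subset N_{I_\beta}\subset V$, and Claim 1 applies.

Finally, apply Claim 2 to $\Gamma$. Since $X_B^\#=N_B$, the family $(X_B)_{B\in\cB}$ is the required decomposition.\eop

\thm{1.7}{Corollary}
{\em Each of the following implies that $X$ is hereditarily W.C.G.

(i) For some regular uncountable $\kappa$, the space $X$ is W.L.D. and Asplund modulo $\kappa$, and its subspaces of density less than $\kappa$ are W.C.G.

(ii) $X$ is W.L.D. and Asplund modulo $\omega_1$.

(iii) $X$ is weakly ${\cal K}$-analytic and Asplund modulo $\bb$.

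(iv) $X$ has a shrinking decomposition into W.C.G. subspaces of density less than $\bb$.}

\pf{Proof}
Assume (i). By Lemma 1.3(i) and Theorem 1.4, every subspace of $X$ has a shrinking decomposition into subspaces of density less than $\kappa$. These are W.C.G., so Lemma 1.3(iii) applies. Condition (ii) is (i) for $\kappa=\omega_1$, and (iii) implies (i) for $\kappa=\bb$ by (F3). Under (iv), $X$ is W.C.G. and Asplund modulo $\bb$ by Lemma 1.3, so (iii) holds.\eop

\section{Hereditarily W.C.G. spaces}

We now show that a failure of fragmentation always produces a subspace which is not W.C.G., provided that it occurs at a cardinal of the following kind.

\thm{2.1}{Definition}
A cardinal $\lambda$ of uncountable cofinality is {\bf matching} if there is a family of at most $\lambda$ sequences in $\lambda^\N$ such that every element of $\lambda^\N$ agrees with one of them at infinitely many places.

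\medskip
The cardinal $\cc$ is matching, since $\cc^\omega=\cc$. So is every $\lambda$ with ${\rm non}({\cal M})\le\lambda<\aleph_\omega$, where ${\rm non}({\cal M})$ is the least size of a nonmeager set of reals. Indeed, such a $\lambda$ has a cofinal family of $\lambda$ countably infinite subsets $D$, and it suffices to take a nonmeager set of size ${\rm non}({\cal M})$ in each $D^\N$.

\thm{2.2}{Theorem}
{\em Let $\lambda$ be matching. Every W.L.D. space which is not Asplund modulo $\lambda$ has a subspace of density $\lambda$ which is not W.C.G.}

\medskip
{\bf Remark.} The construction is modelled on Reznichenko's trees, as they are presented and used in [A]. There, one new point extends a prescribed segment in each of countably many trees. Here, one new vector splits each of countably many prescribed open subsets of a compact set in the dual. The vector comes from the following elementary form of the plank theorem.

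\thm{2.3}{Lemma}
{\em For every sequence $(f_n)_{n\ge1}$ in the dual of a Banach space $Z$ there is $z\in B_Z$ with $|f_n(z)|\ge4^{-n}\|f_n\|/3$ for all $n$.}

\pf{Proof}
Take $z_n\in B_Z$ with $f_n(z_n)\ge\frac23\|f_n\|$. Choose signs $\theta_n$ recursively so that $|f_n(\sum_{k\le n}\theta_k4^{-k}z_k)|\ge\frac23 4^{-n}\|f_n\|$. Since $\sum_{k>n}4^{-k}=4^{-n}/3$, the vector $z=\sum_k\theta_k4^{-k}z_k$ works.\eop

\pf{Proof of Theorem 2.2}
We keep the notation $\Gamma$ and $X_I$ from the proof of Theorem 1.4. Fix $A$ and $\eps$ satisfying (2) with $\kappa=\lambda$. Let $\Psi$ be given by Lemma 1.5 for $A$, and put $\eps_n=4^{-n}\eps/3$.

A {\em box} is a function $\sigma$ from a finite subset of $\lambda$ to the open intervals with rational endpoints. There are $\lambda$ boxes. Since $\lambda$ is matching, we can list sequences of boxes $(\sigma^\alpha_n)_{n\in\N}$, $\alpha<\lambda$, with repetitions, so that every sequence of boxes agrees infinitely often with $(\sigma^\alpha_n)_n$ for cofinally many $\alpha$.

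We choose $y_\alpha\in B_X$ and $f_{\alpha,n},g_{\alpha,n}\in A$ by recursion on $\alpha<\lambda$. Once the vectors involved are defined, a box $\sigma$ determines the relatively open set
\[U(\sigma)=\{f\in A:f(y_\beta)\in\sigma(\beta)\text{ for all }\beta\in\dom\sigma\}.\]
At stage $\alpha$, put $U_{\alpha,n}=U(\sigma_n^\alpha)$ if $\dom\sigma^\alpha_n\subset\alpha$ and this set is nonempty, and $U_{\alpha,n}=A$ otherwise. Choose a nonempty $\Psi$-closed set $I$ with $|I|\le|\alpha|+\omega$ such that, for all $\beta<\alpha$ and all $n$,
\[y_\beta\in X_I\quad\text{and}\quad\supp f_{\beta,n}\cup\supp g_{\beta,n}\subset I.\]
The space $X/X_{\Gamma\setminus I}$ has density less than $\lambda$. By (2) there are $f_{\alpha,n}\in U_{\alpha,n}$ whose restrictions to $X_{\Gamma\setminus I}$ have norm greater than $\eps$. Lemma 2.3 gives $y_\alpha$ in the unit ball of $X_{\Gamma\setminus I}$ with $|f_{\alpha,n}(y_\alpha)|\ge\eps_n$ for all $n$. Put $g_{\alpha,n}=f_{\alpha,n}\chi_I\in A$. This functional vanishes at $y_\alpha$ and agrees with $f_{\alpha,n}$ at $y_\beta$ for $\beta<\alpha$. In particular $g_{\alpha,n}\in U_{\alpha,n}$. The recursion is complete.

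Let $Y$ be the closed span of the $y_\alpha$. By the choice of $I$ at later stages, both $f_{\alpha,n}$ and $g_{\alpha,n}$ vanish at $y_\beta$ for $\beta>\alpha$. Hence $(y_\alpha)$ has biorthogonal functionals $y_\alpha^*\in Y^*$, and for every $n$
\begin{equation}
(f_{\alpha,n}-g_{\alpha,n})|_Y=t_{\alpha,n}\,y_\alpha^*,\qquad|t_{\alpha,n}|\ge\eps_n.
\end{equation}
In particular $Y$ has density $\lambda$.

Let $W\subset Y$ be weakly compact. The duality is separately continuous on the product of the compact spaces $A|_Y$ and $W$. By Namioka's theorem [N], the map $f\mapsto f|_W$ from $A|_Y$ to the normed space $C(W)$ has a point of continuity. The topology of $A|_Y$ is generated by the $y_\alpha$. So there are boxes $\sigma_n$ with $U(\sigma_n)\ne\emptyset$ and
\[|f(w)-g(w)|\le\eps_n/n\quad\text{for all }f,g\in U(\sigma_n),\ w\in W.\]
Choose $\alpha$ above all the sets $\dom\sigma_n$ such that $\sigma_n^\alpha=\sigma_n$ for infinitely many $n$. For these $n$, (3) gives $|y_\alpha^*|\le1/n$ on $W$. Thus the nonzero functional $y_\alpha^*$ vanishes on $W$, and $W$ does not generate $Y$.\eop

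\thm{2.4}{Theorem}
{\em Assume that $\bb$ is matching, as it is when $\bb=\cc$ or $\bb={\rm non}({\cal M})<\aleph_\omega$. For a Banach space $X$ the following are equivalent.

(a) $X$ is hereditarily W.C.G.

(b) $X$ is W.L.D. and its subspaces of density at most $\bb$ are W.C.G.

(c) $X$ is W.C.G. and Asplund modulo $\bb$.

(d) $X$ has a shrinking decomposition into W.C.G. subspaces of density less than $\bb$.}

\pf{Proof}
Clearly (a) implies (b). Under (b), $X$ is Asplund modulo $\bb$ by Theorem 2.2, hence W.C.G. by Corollary 1.7(i). Next, (c) implies (d) by Theorem 1.4 and (F3). Finally, (d) implies (a) by Corollary 1.7(iv).\eop

Under CH we have $\bb=\cc=\omega_1$, and the theorem takes a simpler form.

\thm{2.5}{Corollary}
{\em (CH) A Banach space is hereditarily W.C.G. if and only if it has a shrinking decomposition into separable subspaces.}

\medskip
The next corollary needs no additional axiom.

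\thm{2.6}{Corollary}
{\em A W.L.D. space whose subspaces of density at most $\cc$ are W.C.G. is hereditarily W.C.G. Every hereditarily W.C.G. space has a shrinking decomposition into subspaces of density at most $\cc$, and of density less than $\cc$ if $\cc$ is regular.}

\pf{Proof}
In both cases the space is Asplund modulo $\cc$ by Theorem 2.2, hence also modulo $\cc^+$. Apply Corollary 1.7(i) and Theorem 1.4.\eop

The W.L.D. assumption cannot be removed. From a nonreflecting stationary set, whose existence is compatible with CH, Magidor and Plebanek [M-P] constructed a non-W.C.G. space whose subspaces of density at most $\omega_1$ are all W.C.G.

\section{Spaces of continuous functions}

For $C(K)$ spaces the hypothesis on $\bb$ is not needed. We prove the following in Z.F.C.

\thm{3.1}{Theorem}
{\em For a compact Hausdorff space $K$ the following are equivalent.

(a) $C(K)$ is hereditarily W.C.G.

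(b) $K$ is Eberlein, and every nonempty closed subset of $K$ has a nonempty relatively open subset of weight less than $\bb$.

(c) $C(K)$ has a shrinking decomposition into W.C.G. subspaces of density less than $\bb$.}

\medskip
A function of norm one can be large on any finite number of disjoint open sets at once. This lets us replace exact guesses by finite lists of guesses, for which an unbounded family is enough. Lemma 3.3 makes this precise. Cutting down enumerations of countable sets by an unbounded family is a device of Todor\v cevi\'c [T]. To avoid any assumption on the size of $\bb$ we use Shelah's theorem on the approachability ideal ([Sh, Section 1], see also [C]), in this form:

{\em If $\kappa\ge\omega_3$ is regular, there are countable sets $b_j\subset\kappa$, $j<\kappa$, such that stationarily many $\delta<\kappa$ have a cofinal subset of order type $\omega_1$ whose proper initial segments all belong to $\{b_j:j<\delta\}$.}

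\thm{3.2}{Lemma}
{\em Let $\kappa$ be regular and uncountable. There are countable sets $a_i\subset i$, $i<\kappa$, such that for every $h:\kappa\to\kappa$ some sequence $(i_\xi)_{\xi<\omega_1}$ in $\kappa$ satisfies $i_\eta\in a_{i_\xi}$ and $h(i_\eta)<i_\xi$ whenever $\eta<\xi$.}

\pf{Proof}
If $\kappa\le\omega_2$, there is a family of $\kappa$ countable subsets of $\kappa$ that is cofinal under inclusion. Choose the $a_i$ so that each member of this family occurs cofinally often. The $i_\xi$ can then be chosen one after another.

If $\kappa\ge\omega_3$, take $(b_j)$ as above. For a set $b$ in this list let $j(b)$ be its least index, and put
\[a_i=i\cap\{j(b_i\cap\gamma):\gamma\in b_i\text{ and }b_i\cap\gamma\text{ is in the list}\}.\]
Given $h$, consider the limit ordinals $\delta$ such that, for every $\delta'<\delta$, the ordinals $h(j)$ and $\sup b_j$ with $j<\delta'$ are bounded below $\delta$. They form a closed unbounded set. Take such a $\delta$ having a cofinal subset $C$ as in Shelah's theorem. For $\gamma\in C$ the ordinal $j(C\cap\gamma)$ is less than $\delta$. It tends to $\delta$ as $\gamma\to\delta$, because $\sup(C\cap\gamma)$ does. As $\delta$ has cofinality $\omega_1$, we can choose increasing $\gamma_\xi\in C$ so that $i_\xi=j(C\cap\gamma_\xi)$ exceeds $i_\eta$ and $h(i_\eta)$ for all $\eta<\xi$. For $\eta<\xi$ we have $\gamma_\eta\in b_{i_\xi}$ and $b_{i_\xi}\cap\gamma_\eta=C\cap\gamma_\eta$, so $i_\eta\in a_{i_\xi}$.\eop

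Let $\Lambda=\bb\times\bb$. Given sets $F_n(p)\subset\Lambda$ for $n\in\N$ and $p\in\Lambda$, an {\bf $n$-path} is a nonempty finite or infinite sequence $(p_k)$ in $\Lambda$ whose consecutive terms satisfy $p_k\in F_n(p_{k+1})$.

\thm{3.3}{Lemma}
{\em There are finite sets $F_n(p)\subset\Lambda$ such that

(i) every member of $F_n(p)$ has smaller first coordinate than $p$;

(ii) every $c:\Lambda\to\N$ is constant on an infinite $n$-path for some $n$.}

\pf{Proof}
Let $(u_\beta)_{\beta<\bb}$ be $\le^*$-increasing and unbounded, and take $(a_i)$ from Lemma 3.2 with $\kappa=\bb$. Fix an enumeration of each countable set $a_i\times a_i$. Let $F_n(i,\beta)$ consist of its first $u_\beta(n)$ terms, or of all of them if there are fewer. Then (i) holds.

Suppose that (ii) fails for a colouring $c$. By well-foundedness there are ordinal-valued functions $r_n$ on $\Lambda$ such that
\[r_n(p)<r_n(q)\quad\text{whenever }q\in F_n(p)\text{ and }c(q)=c(p).\]
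Fix $i$ and $n$. For each colour $k\le n$ that occurs in $a_i\times a_i$, select a point of $a_i\times a_i$ of colour $k$ with least $r_n$. Choose $v_i(n)\in\N$ so that the selected points are among the first $v_i(n)$ terms. Then choose $h(i)<\bb$ with $u_{h(i)}\not\le^*v_i$.

Let $p=(i,\beta)$ with $\beta>h(i)$. There is $n=n(p)\ge c(p)$ with $u_\beta(n)\ge v_i(n)$. The set $F_n(p)$ contains the selected point of colour $c(p)$, if there is one. Therefore
\begin{equation}
r_{n(p)}(p)<r_{n(p)}(q)\quad\text{for all }q\in a_i\times a_i\text{ with }c(q)=c(p).
\end{equation}

Take $(i_\xi)$ from Lemma 3.2 for this $h$, and put $p_\xi=(i_\xi,i_{\xi+1})$ for limit $\xi<\omega_1$. Each $p_\xi$ satisfies (4), and $p_\eta\in a_{i_\xi}\times a_{i_\xi}$ for limit $\eta<\xi$. There are $\xi_1<\xi_2<\cdots$ along which both $c(p_\xi)$ and $n=n(p_\xi)$ are constant. By (4) the ordinals $r_n(p_{\xi_k})$ decrease strictly, which is impossible.\eop

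The last lemma is a version of Rosenthal's argument [R1] on the cellularity of Eberlein compacta.

\thm{3.4}{Lemma}
{\em If an open subset $U$ of an Eberlein compact space $K$ has weight at least $\bb$, it contains $\bb$ pairwise disjoint nonempty open sets.}

\pf{Proof}
Let $K\subset c_0(\Gamma)$. At least $\bb$ coordinates are not identically zero on $U$. So for some $m$ at least $\bb$ of the open sets $U_\gamma=\{x\in U:|x(\gamma)|>1/m\}$ are nonempty. The number $\nu(x)$ of indices $\gamma$ with $x\in U_\gamma$ is finite and lower semicontinuous. By Baire's theorem, every nonempty open subset of $U$ contains a nonempty open $V$ on which $\nu$ is bounded. If $x$ maximizes $\nu$ on $V$, then $V\cap\bigcap\{U_\gamma:x\in U_\gamma\}$ meets $U_\gamma$ for only finitely many $\gamma$. A maximal disjoint family of nonempty open subsets of $U$ with this last property has dense union in $U$. So every nonempty $U_\gamma$ meets one of its members, and the family has size at least $\bb$.\eop

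\pf{Proof of Theorem 3.1}
The implication (c)$\Rightarrow$(a) is Corollary 1.7(iv).

\smallskip
(b)$\Rightarrow$(c). By Theorem 1.4 and (F3), it suffices to show that $C(K)$ is Asplund modulo $\bb$. Let $K\subset c_0(\Gamma)$, and apply Lemma 1.6 to the family $\cP$ of subsets of $K$ of weight less than $\bb$. Each $P\in\cP$ has a dense subset of size less than $\bb$. Hence
\[\Phi(a)=\bigcup\{\supp x:x\in P\in\cP(a)\}\]
has size less than $\bb$. If $|I|<\bb$, the set $K_I=\{x\in K:\supp x\subset I\}$ also has density less than $\bb$, so the functions vanishing on $K_I$ form a space $S_\perp$ with $|S|<\bb$.

Suppose that (2) holds with $\kappa=\bb$. Every element of $C(K)$ depends on countably many coordinates. Starting from $U_1=A$, we can thus choose nonempty $\Phi$-closed sets $I_1\subset I_2\subset\cdots$ of size less than $\bb$ and $\varphi_k\in B_{C(K)}$ such that $\varphi_k$ vanishes on $K_{I_k}$, depends only on the coordinates in $I_{k+1}$, and
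\[U_{k+1}=\{\mu\in U_k:\mu(\varphi_k)>\eps\}\ne\emptyset.\]
Let $I=\bigcup_kI_k$ and $x\in K$. By Lemma 1.6 there are a finite $a\subset I$ and $x'\in K$ with $x'|_I=x|_I$ and $\supp x'\subset\Phi(a)$. For large $k$ we have $x'\in K_{I_k}$, so $\varphi_k(x)=\varphi_k(x')=0$. By dominated convergence $(\varphi_k)$ is weakly null. But a measure $\mu\in\bigcap_k\overline{U_k}$ has $\mu(\varphi_k)\ge\eps$ for all $k$, a contradiction.

\smallskip
(a)$\Rightarrow$(b). By (F1), $K$ is Eberlein. Suppose that (b) fails at a closed set $L$. A subspace of $C(L)$ is a quotient of a subspace of $C(K)$, so $C(L)$ is hereditarily W.C.G. We may therefore assume that all nonempty open subsets of $K$ have weight at least $\bb$.

Let $T$ be the tree of finite sequences from $\N\cup\Lambda$, and put $V_\emptyset=K$. Given a nonempty open set $V_t$, use Lemma 3.4 to choose pairwise disjoint nonempty open sets $G_{t'}\subset V_t$, one for each immediate successor $t'$ of $t$. Choose a continuous $\varphi_{t'}:K\to[0,1]$ which vanishes off $G_{t'}$ and equals $1$ on a nonempty open set $V_{t'}$. Incomparable nodes have disjoint sets $G_t$.

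For every nonempty finite or infinite sequence $s$ from $\N\cup\Lambda$ there is $x_s\in K$ such that $\varphi_t(x_s)=1$ if $t$ is an initial part of $s$, and $\varphi_t(x_s)=0$ otherwise. For finite $s$, take a cluster point of a sequence whose $k$-th term lies in $V_{s^\frown k}$. For infinite $s$, take a cluster point of $(x_{s|k})_k$.

Take the sets $F_n(p)$ of Lemma 3.3. Let $T_n(p)$ be the set of nodes $(n,p_0,\dots,p_k)$ such that $(p_0,\dots,p_k)$ is an $n$-path ending at $p$. It is finite, by induction on the first coordinate of $p$. Its members are pairwise incomparable, since paths have no repetitions. Thus
\[y_p=\sum_{n=1}^\infty2^{-n}\sum_{t\in T_n(p)}\varphi_t\]
belongs to $B_{C(K)}$. Let $Y$ be the closed span of $\{y_p:p\in\Lambda\}$.

For an $n$-path $s$ define $s^*\in Y^*$ by $s^*(y)=2^ny(x_{n^\frown s})$. Then $\|s^*\|\le2^n$, and $s^*(y_p)$ is $1$ if $p$ occurs in $s$ and $0$ otherwise. Paths of length one give functionals $y_p^*$ biorthogonal to $(y_p)$. If $s=(p_k)$ is an infinite $n$-path, then
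\begin{equation}
s^*(y)=\sum_k y^*_{p_k}(y)\quad\text{for all }y\in Y,
\end{equation}
because this holds for each $y_p$ and the partial sums of $\sum_k y^*_{p_k}$ have norm at most $2^n$.

We finish with the argument of [A, Theorem 3.6] (see also [A-M2]). Since $Y$ is W.C.G., it has a family $(z_\delta)$ as in (F1). For each $p$ choose $\delta(p)$ with $y_p^*(z_{\delta(p)})\ne0$. Join distinct $p,q\in\Lambda$ if $y_q^*(z_{\delta(p)})\ne0$ or $y_p^*(z_{\delta(q)})\ne0$. Every row and every column of the matrix $(y_p^*(z_\delta))$ is countably supported, so this graph has countable degrees, hence countable components. There is therefore a partition of $\Lambda$ into countably many sets, each of which contains no edge and on each of which $|y_p^*(z_{\delta(p)})|$ is bounded away from zero.

By Lemma 3.3, one of these sets contains an infinite $n$-path $s=(p_k)$. As there are no edges, the indices $\delta(p_k)$ are distinct, and (5) gives $s^*(z_{\delta(p_k)})=y_{p_k}^*(z_{\delta(p_k)})$. These numbers do not tend to zero, contrary to (F1).\eop

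\section{A James tree space and independence}

We show that Theorem 2.4 cannot be proved in Z.F.C. alone. For uncountable $\kappa$, let $T=\kappa^{<\omega}$. A segment is an order-convex chain of $T$, finite or infinite. Let $JT(\kappa)$ be the completion of the finitely supported functions on $T$ under the norm
\[\|x\|=\sup\Big(\sum_i s_i^*(x)^2\Big)^{1/2},\qquad s^*(x)=\sum_{t\in s}x(t),\]
where the supremum is over finite families of pairwise disjoint segments. This is one of the spaces of [A, Section 2], and it does not contain $\ell^1(\N)$. Every extreme point of its dual ball is a norm convergent sum $\sum_i\lambda_is_i^*$ [A, Corollary 2.5]. By Rainwater's theorem, a bounded sequence $(x_k)$ is thus weakly null if $s^*(x_k)\to0$ for every segment $s$. The unit vectors $e_t$ of each level form an orthonormal basis of a Hilbert space, so $JT(\kappa)$ is W.C.G.

\thm{4.1}{Theorem}
{\em The space $JT(\omega_1)$ has no shrinking decomposition into separable subspaces. If Z.F.C. is consistent, then it is consistent that $\bb=\omega_1$ and $JT(\omega_1)$ is hereditarily W.C.G. Hence the equivalence of (a) and (d) in Theorem 2.4 is independent of Z.F.C.}

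\thm{4.2}{Lemma}
{\em $JT(\kappa)$ is not Asplund modulo $\kappa$.}

\pf{Proof}
Let $A=\{[\emptyset,t]^*:t\in T\}$. A relatively open set $U\subset A$ containing $[\emptyset,t]^*$ contains $[\emptyset,t^\frown\alpha]^*$ for all but finitely many $\alpha$. A functional is nonzero on only countably many of the vectors $e_{t^\frown\alpha}$. So if $|S|<\kappa$, then $\kappa$ of these vectors lie in $S_\perp$. Thus $U$ is not $(\kappa,1/2)$-small.\eop

With Theorem 2.2 this shows that $JT(\cc)$ has a non-W.C.G. subspace, which gives again an example with the properties in [A, Theorem 3.10]. For $JT(\omega_1)$ we consider the following statement.

\medskip
(P) {\em If $(<_n)_{n<\omega}$ are tree orders on $\omega_1$ in which every point has finitely many predecessors, then $\omega_1$ is a union of countably many sets, none of which contains an infinite chain of any $<_n$.}

\medskip
Here a tree may have many minimal elements.

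\thm{4.3}{Lemma}
{\em (P) implies that $JT(\omega_1)$ is hereditarily W.C.G.}

\pf{Proof}
Let $Y$ be a subspace, and take a family $(y_\alpha)$ of nonzero vectors in $B_Y$ as in (F2). Each $y_\alpha$ has countable support in $T$, and each node lies in countably many of these supports. So the family has size at most $\omega_1$ and splits into countably many disjointly supported subfamilies. It suffices to cover each of these by countably many weakly compact subsets of $Y$. We thus assume that the $y_\alpha$ are disjointly supported and indexed by countable ordinals.

For $n\in\N$ consider the nodes $t$ that are minimal subject to $|[\emptyset,t]^*(y_\alpha)|>1/n$. Let $E_n(\alpha)$ consist of those which have an extension $t'\ge t$ with $|[\emptyset,t']^*(y_\alpha)|>2/n$. They lie in the support of $y_\alpha$. The corresponding segments $[t,t']$ are pairwise disjoint and satisfy $|[t,t']^*(y_\alpha)|>1/n$, so $|E_n(\alpha)|\le n^2$. Every branch $b$ with $|b^*(y_\alpha)|>2/n$ meets $E_n(\alpha)$.

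Enumerate $E_n(\alpha)$ as $t_{n,1}(\alpha),t_{n,2}(\alpha),\dots$. For $i\le n^2$ put $\alpha<_{n,i}\beta$ if $t_{n,i}(\alpha)$ and $t_{n,i}(\beta)$ are defined and $t_{n,i}(\alpha)<t_{n,i}(\beta)$. The partial maps $t_{n,i}$ are injective, so (P) applies to these orders. Let $S$ be a set of indices with no infinite chain in any of them. For each branch $b$ and each $n$, only finitely many $\alpha\in S$ satisfy $|b^*(y_\alpha)|>2/n$. Every segment is finite or differs from a branch by a finite set, and the supports are disjoint. Hence $s^*(y_{\alpha_k})\to0$ for every segment $s$ and all distinct $\alpha_k\in S$. So $\{y_\alpha:\alpha\in S\}\cup\{0\}$ is weakly compact.\eop

\medskip
{\bf The forcing}

\medskip
Fix orders $(<_n)$ as in (P). We may assume that each of them is listed infinitely often. An {\em $n$-marking} is a function $r$ from a finite $<_n$-downward closed set to $\omega\cup\{\infty\}$ such that $r(\beta)>r(\alpha)$ whenever $\beta<_n\alpha$ and both values are finite. A {\em restraint} is a pair $(m,(b_n)_{n<\omega})$, where $m<\omega$ and $b_n$ is a possibly empty $<_n$-chain. An $n$-marking $r$ {\em obeys} it if $r\ge m$ on $b_n\cap\dom r$.

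The conditions of the poset $Q$ are the tuples $p=(N,(r_n)_{n<N},a,R)$, where $N<\omega$, $a\subset\omega_1$ is finite, $R$ is a finite set of restraints, and each $r_n$ is an $n$-marking obeying all members of $R$. We put $q\le p$ if

\smallskip
$\bullet$ $N^q\ge N^p$, $a^q\supset a^p$, $R^q\supset R^p$, and $r_n^q\supset r_n^p$ for $n<N^p$;

$\bullet$ $r_n^q$ is defined and finite on $a^p$ for $N^p\le n<N^q$.

\smallskip
Any point can be added to $a$. Also $N$ can be increased, by giving large decreasing finite values to the $<_N$-downward closure of $a$. For a generic filter, let $A_n$ be the set where the union of the $n$-markings is finite. Then $A_n$ has no infinite $<_n$-chain, and every point lies in all but finitely many $A_n$. So the sets $\bigcap_{n\ge k}A_n$ witness (P) for the given orders, and they continue to do so in any larger model.

The restraints are there to prevent $Q$ from bounding an unbounded family. The next proof adapts Miller's compactness argument for the eventually different forcing [M], in its ultrafilter form.

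\thm{4.4}{Lemma}
{\em For conditions $(p_\xi)_{\xi<\omega_1}$ in $Q$ there is an uncountable $B\subset\omega_1$ with the following property. For any uncountable sets $B_j\subset B$, $j<\omega$, there are distinct $\xi_j\in B_j$ and a condition $p$ which forces that $p_{\xi_j}$ is in the generic filter for infinitely many $j$.}

\pf{Proof}
By the $\Delta$-system lemma, choose $B$ so that for $\xi\in B$:

\smallskip
$\bullet$ $p_\xi=(N,(r_n^\xi)_{n<N},a\cup e_\xi,R^\xi)$, where $N$ and $a$ are fixed and the sets $e_\xi=\{\alpha_i^\xi:i<k\}$ are disjoint from $a$ and from each other;

$\bullet$ for $n<N$, the domains of the $r_n^\xi$ form a $\Delta$-system, and all $r^\xi_n$ have the same restriction $r_n$ to its root;

$\bullet$ $R^\xi=\{(m_i,(b^\xi_{i,n})_n):i<l\}$, where $l$ and the $m_i$ are fixed.

\smallskip
The domains are downward closed, hence so is the root, and a $<_n$-chain meets $\dom r_n^\xi\setminus\dom r_n$ for at most one $\xi$.

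{\em The choice of the $\xi_j$.} Let $E_j(\xi)$ be the finite set of all $\beta$ such that $\beta\le_n\alpha$ for some $\alpha\in e_\xi$ and $n\le j$. Shrink each $B_j$ so that $(E_j(\xi))_{\xi\in B_j}$ is a $\Delta$-system, with root $E_j$. Choose distinct $\xi_j\in B_j$ recursively so that
\[e_{\xi_j}\cap\Big(\bigcup_{i<\omega}E_i\cup\bigcup_{i<j}E_i(\xi_i)\Big)=\emptyset,\qquad E_j(\xi_j)\cap\bigcup_{i<j}e_{\xi_i}=\emptyset.\]
The first requirement excludes countably many indices. The second excludes finitely many, as the earlier $e_{\xi_i}$ miss $E_j$. For $n\le i<j$, no point of $e_{\xi_i}$ is $<_n$-comparable with a point of $e_{\xi_j}$. So every $<_n$-chain meets $e_{\xi_j}$ for only finitely many $j$. From now on we write $j$ for $\xi_j$.

{\em The limit condition.} Fix a free ultrafilter ${\cal U}$ on $\omega$. For sets $C_j$ let $\lim C_j=\{\beta:\{j:\beta\in C_j\}\in{\cal U}\}$. A limit of chains is a chain. Put $M=k+\sum_{i<l}m_i$. For $i<k$ let $c^j_{i,n}=\{\beta:\beta<_n\alpha_i^j\}$ if $n\ge N$, and $c^j_{i,n}=\emptyset$ if $n<N$. Let $R$ consist of the restraints
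\[(m_i,(\lim b^j_{i,n})_n)\ \ (i<l)\qquad\text{and}\qquad(M,(\lim c^j_{i,n})_n)\ \ (i<k).\]
Then $p=(N,(r_n)_{n<N},a,R)$ is a condition. It suffices to show that every $q\le p$ is compatible with $p_j$ for ${\cal U}$-almost all $j$.

Let $E$ be the union of the domains of the markings of $q$. For ${\cal U}$-almost all $j$, the following hold for all $n<N^q$:

\smallskip
(i) the chains $b^j_{i,n}$ and $c^j_{i,n}$ have the same traces on $E$ as their limits;

(ii) the set $e_j$ misses $E$ and the $n$-th chain of every restraint of $q$, and so does $\dom r^j_n\setminus\dom r_n$ if $n<N$.

\smallskip
Fix such a $j$. By (i) and $R\subset R^q$, every $r_n^q$ obeys $R^j$. We extend $r_n^q$ to an $n$-marking $s_n$ obeying $R^q\cup R^j$.

{\em Case 1.} $n<N$. Put $s_n=r_n^q\cup r_n^j$. By (ii) the two domains meet only in $\dom r_n$, so $s_n$ is a function. Any two comparable points of its domain lie together in one of the two downward closed domains, so $s_n$ is a marking. It obeys $R^j$ because both parts do, and it obeys $R^q$ by (ii).

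{\em Case 2.} $N\le n<N^q$. Add the $<_n$-downward closure of $e_j$ to the domain of $r_n^q$. The points of $e_j$ are new, by (ii). Put
\[s_n(\alpha)=M-1-|\{\alpha'\in e_j:\alpha'<_n\alpha\}|\quad\text{for }\alpha\in e_j,\]
and give the other new points the value $\infty$. No new point lies below an old one. An old point below $\alpha_i^j$ lies in $\lim c^j_{i,n}$ by (i), so its value is at least $M$. Hence $s_n$ is a marking. It obeys $R^j$ because the new values are at least $M-k$, and it obeys $R^q$ by (ii). It is finite on $e_j$, and also on $a$ since $q\le p$.

Thus $(N^q,(s_n)_{n<N^q},a^q\cup e_j,R^q\cup R^j)$ extends both $q$ and $p_j$.\eop

\thm{4.5}{Lemma}
{\em $Q$ is c.c.c., and every unbounded $\le^*$-increasing sequence $(u_\xi)_{\xi<\omega_1}$ remains unbounded after forcing with $Q$.}

\pf{Proof}
The first assertion follows from Lemma 4.4 with $B_j=B$. Let $\dot v$ be a name for an element of $\N^\N$, and suppose that some condition forces it to dominate all the $u_\xi$. Passing to an uncountable subfamily, we find $n_0$ and conditions $p_\xi$ forcing $u_\xi(n)\le\dot v(n)$ for all $n\ge n_0$. Take $B$ from Lemma 4.4. There is $n\ge n_0$ such that $B_j=\{\xi\in B:u_\xi(n)>j\}$ is uncountable for every $j$. Otherwise one function would dominate uncountably many $u_\xi$, hence all of them. The condition $p$ given by the lemma forces $\dot v(n)>j$ for infinitely many $j$, which is absurd.\eop

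\pf{Proof of Theorem 4.1}
The first assertion follows from Lemmas 4.2 and 1.3(ii).

For the second, start with a model of GCH and fix an unbounded $\le^*$-increasing $\omega_1$-sequence of increasing functions. Iterate posets of the form $Q$ with finite supports, for $\omega_2$ steps. The chains in a restraint are countable, so under CH each $Q$ has size $\omega_1$. Hence CH and $2^{\omega_1}=\omega_2$ hold at every intermediate stage. By the c.c.c., every sequence of orders on $\omega_1$ in the final model appears at such a stage, and the usual bookkeeping treats them all. So (P) holds in the final model.

The fixed sequence stays unbounded at successor stages by Lemma 4.5. At limit stages we use the standard preservation theorem [B-J, Section 6.5]: in a finite support c.c.c. iteration of limit length, a sequence of this kind that is unbounded at all earlier stages is unbounded at the limit. Thus $\bb=\omega_1$ in the final model, where $JT(\omega_1)$ is hereditarily W.C.G. by Lemma 4.3. In this model $JT(\omega_1)$ satisfies (a) but not (d) of Theorem 2.4, whereas under CH the two conditions are equivalent.\eop

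\begin{center}{\bf REFERENCES}\end{center}
\small
\begin{description}
\itemsep=0pt
\item[{[A-L]}] {\sc D. Amir} and {\sc J. Lindenstrauss,} {\em The structure of weakly compact sets in Banach spaces,} Ann. of Math. 88 (1968) 35--46.
\item[{[A]}] {\sc S.A. Argyros,} {\em Weakly Lindel\"of determined Banach spaces not containing $\ell^1(\N)$,} arXiv:math/9210210 (1992).
\item[{[A-M1]}] {\sc S. Argyros} and {\sc S. Mercourakis,} {\em On weakly Lindel\"of Banach spaces,} Rocky Mountain J. Math. 23 (1993) 395--446.
\item[{[A-M2]}] {\sc S.A. Argyros} and {\sc S. Mercourakis,} {\em Examples concerning heredity problems of WCG Banach spaces,} Proc. A.M.S. 133 (2005) 773--785.
\item[{[Av]}] {\sc A. Avil\'es,} {\em Radon-Nikod\'ym compact spaces of low weight and Banach spaces,} Studia Math. 166 (2005) 71--82.
\item[{[A-K]}] {\sc A. Avil\'es} and {\sc O.F.K. Kalenda,} {\em Compactness in Banach space theory -- selected problems,} RACSAM 104 (2010) 337--352.
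\item[{[B-J]}] {\sc T. Bartoszy\'nski} and {\sc H. Judah,} {\em Set Theory: On the Structure of the Real Line,} A K Peters (1995).
\item[{[C]}] {\sc J. Cummings,} {\em Notes on singular cardinal combinatorics,} Notre Dame J. Formal Logic 46 (2005) 251--282.
\item[{[F]}] {\sc M. Fabian,} {\em Each weakly countably determined Asplund space admits a Fr\'echet differentiable norm,} Bull. Austral. Math. Soc. 36 (1987) 367--374.
\item[{[H-M-V-Z]}] {\sc P. H\'ajek, V. Montesinos, J. Vanderwerff} and {\sc V. Zizler,} {\em Biorthogonal Systems in Banach Spaces,} Springer (2008).
\item[{[M-P]}] {\sc M. Magidor} and {\sc G. Plebanek,} {\em On properties of compacta that do not reflect in small continuous images,} Topology Appl. 220 (2017) 131--139.
\item[{[M]}] {\sc A.W. Miller,} {\em Some properties of measure and category,} Trans. A.M.S. 266 (1981) 93--114.
\item[{[N]}] {\sc I. Namioka,} {\em Separate continuity and joint continuity,} Pacific J. Math. 51 (1974) 515--531.
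\item[{[R1]}] {\sc H.P. Rosenthal,} {\em On injective Banach spaces and the spaces $L^\infty(\mu)$ for finite measures $\mu$,} Acta Math. 124 (1970) 205--248.
\item[{[R2]}] {\sc H.P. Rosenthal,} {\em The heredity problem for weakly compactly generated Banach spaces,} Compos. Math. 28 (1974) 83--111.
\item[{[Sh]}] {\sc S. Shelah,} {\em Advances in cardinal arithmetic,} in Finite and Infinite Combinatorics in Sets and Logic, Kluwer (1993) 355--383.
\item[{[T]}] {\sc S. Todor\v cevi\'c,} {\em Partition Problems in Topology,} Contemp. Math. 84, A.M.S. (1989).
\item[{[V]}] {\sc M. Valdivia,} {\em Resolutions of the identity in certain Banach spaces,} Collect. Math. 39 (1988) 127--140.
\end{description}

\end{document}
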